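# Reversible Coalescence with a Trap and a Drift beyond the Solvable Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reaction $A+A\rightleftharpoons A$ next to a trap, with a drift, on lattices where the empty-interval equations do not close. We allow jumps of any finite range, reaction probabilities smaller than one, channels, and half-spaces of any dimension. In all these cases we prove that a non-empty steady state exists exactly when the drift $u$ is below the speed $v$ of a free reaction front, and that the transition to the vacuum is continuous. In every channel we also determine the critical behavior. The trap is screened by a layer whose thickness stays bounded up to the transition. The depletion zone has width $D/(v-u)+O(1)$, where $D$ is the diffusion constant of the front, and the current into the trap is of order $v-u$. One explicit function gives the transient profile below, at and above the transition. The exponents are those of the solvable chain, however small the reaction probability, and they differ from those of the reaction-diffusion equation.

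## I. Introduction

Much of our knowledge of diffusion-limited reactions comes from a few solvable models. It is seldom known which of their predictions survive when solvability is lost.

Reversible coalescence next to a trap is a case in point. For particles on a line with diffusion constant $D_0$, birth rate $v_0$ and drift $u_0$, ben-Avraham [1,2] found the steady profile

$$c_s(x)=\gamma\left[1-e^{-(v_0-u_0)x/D_0}\right],\qquad \gamma=v_0/D_0 , \tag{1}$$

which gives way to the vacuum at $u_0=v_0$. He also found *shielding*: beyond the first particle, the system is in equilibrium. He left open the transient behavior, and the accuracy of reaction-diffusion equations at the transition.

Exact results also exist for a mobile trap [3], for open chains and their shocks [4,5], and for all correlation functions [6]. They require a single chain, nearest-neighbor moves and immediate reaction. For finite reaction rates the interval equations have been closed approximately [7]. In the opposite, noiseless limit the transition has quite different exponents [8,9]. We know of no earlier determination of the critical behavior between these extremes.

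In this paper we drop all three requirements. We locate the transition in every dimension and show that the critical point itself is empty (Theorem 1). For any finite cross-section, we prove that shielding holds up to a layer of bounded thickness (Theorem 2). We then show that Eq. (1) is the universal critical profile of these channels, and we find its time-dependent extension (Theorem 3).

Several tools are borrowed. The thinning relation between coalescence and the biased voter model comes from the theory of Sudbury and Lloyd [10,11]. Sun, Swart and Yu [12] proved that the biased voter interface on $\mathbb Z$ is positive recurrent. We need exponential bounds that also hold against a trap, and prove them here. Steering, restart and regeneration arguments go back to [13,14,15], and our treatment of a reflected walk follows queueing theory [16].

Section II defines the model, and Section III relates it to the voter model. Section IV locates the transition. Section V treats shielding and Section VI the critical behavior. Section VII compares the results with the reaction-diffusion equation, and Section VIII lists what remains open.

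## II. Reversible coalescence

The sites form the lattice $\Lambda=\mathbb Z\times G$. The cross-section $G$ is either $\mathbb Z^{d-1}$ or a finite abelian group. In the second case we speak of a *channel*. The first coordinate $h(x)$ is the *level* of $x$.

Let $k\ge0$ be a finitely supported function on $\Lambda$, with $k(0)=0$, such that every element of $\Lambda$ is a sum of steps from its support. Let $R$ be the largest change of level in one step. Fix $0<\rho<1$ and put $z=1-\rho$. A particle at $x$ hops to $y$ at rate $zk(y-x)$, and gives birth at $y$ at rate $\rho k(y-x)$. Particles on the same site merge. For symmetric $k$, these rules obey detailed balance with respect to independent occupation at density $\rho$.

We allow two kinds of drift. The kernel $k$ may be biased. In addition, the lattice is carried away from the trap at speed $u\ge0$, so that site $x$ is at *distance* $h(x)+ut$ at time $t$. The sites at non-positive distance form the trap, and particles that enter it are removed.

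As an example, take $G=\mathbb Z_N$ and let each move change the level by $\pm1$ and choose a lane at random. This is a chain of cells in which an arriving particle reacts with a given resident with probability $1/N$.

To construct the process, draw arrows $x\to y$ at the times of independent Poisson processes of rates $k(y-x)$. Each arrow is a hop with probability $z$ and a birth otherwise. The arrows determine the occupied set $\eta_t$ and two auxiliary processes.

*Empty sets.* Given a finite set $A$ at time $t$, let $A_s$ be the set of sites from which a particle at time $t-s$ would have a descendant in $A$ at time $t$. Then

$$P(\eta_t\cap A=\emptyset)=P(\eta_0\cap A_t=\emptyset). \tag{2}$$

A site $x$ joins $A_s$ at rate $k(y-x)$ for each $y\in A_s$, and leaves it at rate $zk(y-x)$ for each $y\notin A_s$. Trap sites are deleted. In the nearest-neighbor chain intervals remain intervals, which is why that case is solvable.

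*The biased voter model $B_t$.* At a hop arrow $x\to y$, site $y$ copies the state of $x$. At a birth arrow, $y$ joins $B$ if $x\in B$. Trap sites never belong to $B$.

A *line* is a path that runs backward in time. It must follow each hop arrow into its current site back to the tail, and it may do so at birth arrows. Then $y\in B_t$ exactly when some line from $(y,t)$ reaches $B_0$ without meeting the trap.

Both $A$ and $B$ increase with their initial sets, and the trap can only decrease them. We call a process *free* when the trap is absent. The reflection $x\mapsto-x$ turns the free $A$ into the free $B$, in law. It also turns the cloud of lines from one site into the descendants of one particle.

Let $M_t$ be the highest level, at backward time $t$, of the free lines from a site at level $0$. In law, it is the advance toward the trap of the descendants of one particle. The expected number of chains of $n$ arrows that lead back from a site within time $t$ is $(t\sum k)^n/n!$. Displacements over bounded times therefore have all exponential moments, and $EM_t$ grows at most linearly. Restarting from the highest line gives $EM_{t+s}\ge EM_t+EM_s$. Hence the *front speed*

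$$v=\lim_{t\to\infty}EM_t/t \tag{3}$$

exists and is finite. We write $\varepsilon=v-u$.

## III. The equilibrium state and thinning

To *thin* a set is to keep each of its sites independently with probability $\rho$. If $\eta_0$ is a thinning of $B_0$, then $\eta_t$ has the law of a thinning of $B_t$:

$$P(\eta_t\cap A=\emptyset)=E\,z^{|A\cap B_t|}. \tag{4}$$

This relation is known [10,11]. We check that the bias and the moving trap preserve it.

Write $k(X,Y)=\sum_{x\in X,\,y\in Y}k(y-x)$, $F=z^{|A\cap B|}$ and $I=A\cap B$. For $A$ and $B$ outside the trap, the two generators give

$$\mathcal L_AF=-\rho F\,[k(B\setminus A,A)-k(I,A^c)],\qquad \mathcal L_BF=-\rho F\,[k(B,A\setminus B)-k(B^c,I)].$$

The brackets differ by $k(I^c,I)-k(I,I^c)$. This vanishes, because every site has equal incoming and outgoing rates. When the trap uncovers a level, that level is disjoint from $B$, so deleting it from $A$ leaves $F$ unchanged. For independent copies of the two processes, $Ez^{|A_{t-s}\cap B_s|}$ is therefore constant in $s$. With Eq. (2), this proves Eq. (4).

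Without the trap, $B_t=\Lambda$ gives the equilibrium state of density $\rho$. With the trap, start from equilibrium outside it. The concentration at a site at distance $r$ is then

$$c(r,t)=\rho\,\theta(r,t). \tag{5}$$

Here $\theta(r,t)$ is the probability that some line from level $0$ keeps $r+h-us>0$ for all backward times $s\le t$. It is nondecreasing in $r$, and nonincreasing in $u$ and $t$. Let $\theta(r)=\lim_{t\to\infty}\theta(r,t)$.

As the starting time goes to $-\infty$, $B_t$ decreases to the set of sites with an infinite line that avoids the trap. We call its thinning *the steady state*. Its profile is $c_s=\rho\theta$. Seen from the trap, it depends on time only through the lattice offset $ut \bmod 1$.

The same state is reached from independent occupation at any density $p\in(0,1]$. Indeed, a set $A_s$ of bounded size dies within unit time with probability bounded below, so $|A_s|\to\infty$ on survival. Thus $E(1-p)^{|A_s|}$ tends to the extinction probability, whatever $p$ is. The case $p=1$ dominates all initial states. Consequently, if $\theta\equiv0$, every initial state empties at each bounded distance from the trap.

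We measure the width of the depletion zone by

$$\xi=\int_0^\infty[1-\theta(r)]\,dr .$$

As a check, take the nearest-neighbor chain with $k(\pm1)=k_\pm$ and $u=0$. Then $B_t=[\ell_t,\infty)$. The edge $\ell_t$ steps up at rate $zk_+$, and down at rate $k_-$ unless $\ell_t=1$. For $zk_+<k_-$ this gives $c_s(n)=\rho[1-(zk_+/k_-)^n]$. With lattice spacing $a\to0$, $zk_\pm=D_0/a^2\pm u_0/2a$ and $\rho/z=\gamma a$, we recover Eq. (1) and the shielding of [1].

## IV. Steady state with a trap

**Theorem 1.** *For every $G$, $k$ and $\rho$:*

- *(a) If $u<v$, then $\theta(r)>0$ for all $r>0$, and $1-\theta(r)$ decays exponentially in $r$.*
- *(b) If $u\ge v$, including $u=v$, the vacuum is the only steady state.*
- *(c) If $v>0$ and $u\uparrow v$, then $\theta(r)\to0$ for every $r$, and $\xi\to\infty$.*

*Proof.* (a) Choose $T$ with $EM_T>uT$. Build a line in blocks of duration $T$, moving in each block to the highest available site. The gains in distance $Y_i$ are i.i.d. with positive mean. The largest loss $Y'_i$ within a block has exponential moments. For small $\lambda>0$ we have $Ee^{-\lambda Y}<1$, and

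$$1-\theta(r)\le e^{-\lambda r}\,Ee^{\lambda Y'}\sum_{i\ge0}\left(Ee^{-\lambda Y}\right)^i .$$

From any $r>0$, a quick succession of upward steps has positive probability. So $\theta(r)>0$.

(b) Suppose $\theta=\theta(r)>0$ for some $r$. We show that $v>u$. Choose $L>2(r+R)/\theta$, and run the cloud of lines from distance $r$, killing those that meet the trap.

On survival the cloud reaches distance $L$ almost surely. Indeed, it has a member at distance at least $1$ at arbitrarily late times: for $u>0$ a surviving line makes infinitely many upward jumps, and for $u=0$ this is automatic. On each such occasion the chance of reaching $L$ is bounded below.

We can therefore choose $T$ so that $L$ is reached before time $T$ with probability at least $\theta/2$. Stop at the time $\tau\le T$ at which the cloud reaches $L$, dies, or runs out of time. Select its highest line, or the last one to die. The selected line ends at distance at least $-R$, so its gain $Y$ satisfies

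$$EY\ge\theta L/2-R-r>0 .$$

Now put a fictitious trap at distance $r$ behind the endpoint, and repeat. The pairs $(Y,\tau)$ are i.i.d., and the pieces join into one free line. Hence $\liminf M_t/t\ge u+EY/E\tau$ almost surely. Also, $M_t$ is bounded below by the random walk that follows only hop arrows, so Fatou's lemma applies. It gives $v>u$.

(c) Display the dependence on $u$ by a subscript. If $(v-u)t\le1$, then $\theta_u(r)\le\theta_u(r,t)\le\theta_v(r+1,t)$. Let $u\uparrow v$, then $t\to\infty$, and use (b). The divergence of $\xi$ follows from Fatou's lemma. ∎

## V. Shielding

From now on $G$ is finite. The support of $k$ is fixed, while $\rho$ and the nonzero rates may range over compact subsets of $(0,1)$ and $(0,\infty)$. The positive constants $C$ and $\kappa$ depend only on these choices and may change from line to line.

Let $H_n=\{x:h(x)\ge n\}$. Call $B$ an *interface* if $H_m\subset B\subset H_n$ for some $m,n$. Its lower edge $\ell$ is its lowest level. Its width $W$ is the least $w\ge0$ with $H_{\ell+w}\subset B$, and its upper edge is $\ell+W$. It is *flat* if $W=0$.

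By Eq. (4), given $B_t$ there are no particles below level $\ell$, and the particles from level $\ell+W$ on are exactly in equilibrium. So $W$ is the thickness of the shield.

### A. Thickness of the shield

A line that accepts exactly those birth arrows that raise it has a mean velocity $\alpha+g$. One that accepts exactly those that lower it has velocity $\alpha-g$. This defines $\alpha$, and $2g=\rho\sum_x k(x)|h(x)|>0$. Clearly $v\ge\alpha+g$.

**Theorem 2.** *Consider the free process, or the trapped process with $|\varepsilon|\le g/2$, started at any time from an interface of width $W_0$. Measure time from the start, and let $\tau$ be the first positive integer time at which $B$ is flat. Then*

$$P(W_t>w)\le Ce^{-\kappa w}\quad\text{for } t\ge16W_0/g, \tag{6}$$

$$P(\tau>16W_0/g+n)\le Ce^{-\kappa n}. \tag{7}$$

In particular, Eq. (6) holds at all times after an equilibrium start. For $\varepsilon>0$ it also holds in the steady state. There $B$ misses only finitely many sites outside the trap, by Theorem 1(a), so the decreasing limit that defines it is attained.

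*Proof.* **Step 1: two elementary facts.**

(i) The lower edge falls, and the upper edge rises, only through arrows that cross that edge. In time $t$, the total fall of the first and the total rise of the second are each at most $R$ times a Poisson variable of mean $Ct$.

(ii) For each $n$, with probability at least $\delta(n)>0$, $B$ contains the levels $\ell,\dots,\ell+n$ one time unit later. If $W\le n$, the same holds for the event that it then equals $H_\ell$.

To see (ii), join a lowest site of $B$ to each site of these levels by a sequence of allowed steps. Take the upward steps first, so that the path never goes below level $\ell$. Prescribe birth arrows along these paths, and forbid all other arrows into a sufficiently large bounded range of levels around them.

**Step 2: slabs spread.** Use the moving coordinate $\hat h=h+\alpha t$, and write $\hat\ell=\ell+\alpha t$. In this coordinate the trap recedes at speed $u-\alpha\ge g/2$. The *slab* with center $b$ and half-width $n$ is the set $\{|\hat h-b|\le n\}$.

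Suppose $B$ contains this slab at some time, with $n\ge1$. We claim that, a time $t$ later, it contains the slab with center $b$ and half-width $gt/4$, except with probability

$$C(1+t)e^{-\lambda n}, \tag{8}$$

where $\lambda>0$ is a constant.

From a site of the later slab, run a line backward and let $\zeta_s=\hat h-b$ along it. Accept the raising birth arrows when $\zeta_s<0$, and the lowering ones otherwise. Then $\zeta$ has bounded jumps, bounded rates, and drift $g$ toward $0$. For small $\lambda$ its generator satisfies $\mathcal Le^{\lambda|\zeta|}\le-\tfrac12\lambda g\,e^{\lambda|\zeta|}+C$. Since $|\zeta_0|\le gt/4$,

$$Ee^{\lambda|\zeta_s|}\le e^{\lambda(|\zeta_0|-gs/2)}+C\le Ce^{\lambda g(t-s)/4},\qquad 0\le s\le t .$$

The line therefore misses the earlier slab with probability at most $Ce^{-\lambda n}$.

To meet the trap at backward time $s$, it needs $|\zeta_s|\ge n-1+g(t-s)/2$. Summing over unit time intervals bounds this probability by $Ce^{-\lambda n}$ too. A sum over the $C(1+t)$ starting sites gives (8).

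**Step 3: the lower edge produces slabs.** Consider any time window of length $T$. We claim that, except with probability $Ce^{-\kappa T}$, at some stopping time in the window $B$ contains a slab of half-width $\kappa T$. Moreover, its center is within $C$ of a value taken by $\hat\ell$ in the window.

Make successive attempts. An attempt first uses (ii) to create a slab of half-width $n_0$ just above the current lower edge. Its stage $j=0,1,\dots$ then lasts $8\cdot2^jn_0/g$, and requires the half-width to double from $2^jn_0$. At the first failure a new attempt begins.

By (8), stage $j$ fails with probability at most $C2^jn_0e^{-\lambda2^jn_0}$. For large $n_0$ these bounds sum to less than $1/2$. So each attempt, given the past, succeeds forever with probability bounded below, and the time at which it fails, if it does, has an exponential tail.

The starting time of the successful attempt therefore has an exponential tail. That attempt reaches half-width $\kappa T$ within time $T/2$ if $\kappa$ is small and $T$ is large. This proves the claim.

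**Step 4: the slabs cover everything behind the edge.** For $w>t$, Eq. (6) follows from (i), so let $w\le t$. We may assume that $w$ is large.

Put $t_j=(1-\beta)^jt$, with $0<\beta\le1/2$ to be fixed, and let $j_*$ be the last index with $t_j\ge w$. For $j\le j_*$, apply Step 3 to the window $I_j=[t-t_j,\,t-t_{j+1}]$, and then apply (8). Except with probability $Ce^{-\kappa t_j}$, the set $B_t$ contains a slab of half-width $gt_{j+1}/4$. Its center $b_j$ is within $C$ of a value of $\hat\ell$ in $I_j$.

By (i), with a similar exceptional probability, $\hat\ell$ falls by at most $C_0\beta t_j$ during $I_j\cup I_{j+1}$. Here $C_0$ does not depend on $\beta$. Fix $\beta$ with $C_0\beta\le g/16$. For large $w$ we get

$$b_{j+1}\ge b_j-gt_{j+1}/4 .$$

So if $B_t$ contains $\{\hat h\ge b_j\}$, it also contains $\{\hat h\ge b_{j+1}\}$.

To start this induction, note that $B_0$ contains the slab with center $\ell_0+W_0+n$ and half-width $n$, for every integer $n\ge gt/16$. Summing (8) over these $n$ shows that

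$$B_t\supset\{\hat h\ge\ell_0+W_0-3gt/16+1\},$$

except with probability $Ce^{-\kappa t}$. Since $W_0\le gt/16$ and $b_0\ge\ell_0-gt/16-C$, this set contains $\{\hat h\ge b_0\}$.

Thus $B_t\supset\{\hat h\ge b_{j_*}\}$. As $t_{j_*}<2w$, fact (i) gives $\hat\ell_t\ge b_{j_*}-Cw$ except with probability $Ce^{-\kappa w}$. Hence $W_t\le Cw$ outside an event of probability $C\sum_{j\le j_*}e^{-\kappa t_j}\le Ce^{-\kappa w}$. This is Eq. (6).

**Step 5: return to a flat state.** Proceed in rounds. A round that starts with width $W$ lasts $\lceil16W/g\rceil+1$ time units. By Eq. (6), its final width has an exponential tail, uniformly in the past. By Eq. (6) and (ii), that width is zero with probability bounded below. The total duration of the rounds after the first, until a flat state occurs, therefore has an exponential tail. This is Eq. (7). ∎

### B. Motion of the shield

Observe the free interface at integer times. Its shape, meaning $B$ up to a shift of levels, is a Markov chain on a countable set. By Theorem 2 it returns to the flat shape with exponential tails, and these returns are aperiodic. It has a stationary law $\pi$. By Eq. (6), the expectation of any function of the shape that is bounded by a power of $1+W$ converges to its $\pi$-average.

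We now define a position for the interface that moves at exactly constant mean speed. Choose $v'$ so that $E[\ell(B_\tau)+v'\tau]=0$ when $B_0=H_0$, and set

$$\varphi(B)=E_B[\ell(B_\tau)+v'\tau].$$

Then $\varphi(H_n)=n$. The Markov property, Eq. (7) and fact (i) give

$$E_B\varphi(B_1)=\varphi(B)-v',\qquad|\varphi-\ell|\le C(1+W). \tag{9}$$

In fact $v'=v$. For $B_0=H_0$, a site at level $j$ lies in $B_n$ with probability $P(M_n\ge-j)$. Summing over $j$ shows that $-EM_n$ lies between $E\ell(B_n)$ and $E[\ell(B_n)+W(B_n)]$. Hence $EM_n=v'n+O(1)$.

The function $\varphi$ is monotone. If $B\subset\tilde B$, evolve both sets with the same arrows. Since $\varphi-\ell$ depends only on the shape,

$$\varphi(B)-\varphi(\tilde B)=\lim_{n\to\infty}E[\ell(B_n)-\ell(\tilde B_n)]\ge0. \tag{10}$$

Let $\Gamma(B)=\operatorname{Var}_B\varphi(B_1)$, which is at most $C(1+W)^2$, and define

$$2D=\pi(\Gamma).$$

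Then $\operatorname{Var}\varphi(B_n)\sim2Dn$, so $D$ is the diffusion constant of the free front. It does not depend on $u$. From $H_0$, both $B_1=H_0$ and $B_1=H_{-1}$ have probability at least $\kappa$, and the flat shape has $\pi$-mass $1/E\tau\ge\kappa$. So $\kappa\le D\le C$.

Finally, let $\chi(B)=E_B\sum_{n=0}^{\tau-1}[\Gamma(B_n)-2D]$. It vanishes on flat states, by the cycle formula for $\pi$. Hence

$$\Gamma(B)-2D=\chi(B)-E_B\chi(B_1),\qquad|\chi|\le C(1+W)^3. \tag{11}$$

## VI. Critical behavior

Let $X_t$ be the distance from the trap to the nearest particle. Let $J$ be the time-averaged rate at which particles hop or are born into the trap in the steady state. With $\mathcal N$ the standard normal distribution function, define

$$\Psi(r,t)=\mathcal N\!\left(\frac{r+\varepsilon t}{\sqrt{2Dt}}\right)-e^{-\varepsilon r/D}\,\mathcal N\!\left(\frac{-r+\varepsilon t}{\sqrt{2Dt}}\right). \tag{12}$$

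This is the distribution function of $\max_{s\le t}[\sqrt{2D}\,\mathsf w(s)-\varepsilon s]$, where $\mathsf w$ is a standard Brownian motion.

**Theorem 3.** *In every channel:*

*(a) Start from equilibrium outside the trap. As $\varepsilon\to0$ and $t\to\infty$ in any manner, with either sign of $\varepsilon$,*

$$\sup_r\left|\frac{c(r,t)}{\rho}-\Psi(r,t)\right|\to0,\qquad\sup_r\big|P(X_t\le r)-\Psi(r,t)\big|\to0 .$$

*For $\varepsilon\downarrow0$ the same holds in the steady state, with $\Psi=1-e^{-\varepsilon r/D}$.*

*(b) In the steady state, for small $\varepsilon>0$,*

$$\xi=\frac D\varepsilon+O(1),\qquad EX_t=\frac D\varepsilon+O(1).$$

*(c) For small $\varepsilon>0$, we have $\kappa\varepsilon\le J\le C\varepsilon$, and $\kappa\varepsilon\le c_s(r)\le C\varepsilon r$ for all $r\ge1$.*

The estimates are uniform in the parameters. The transition may therefore be approached by changing the flow $u$, the hopping bias, or the birth rate.

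### A. The density next to the trap

We first show that

$$\theta(r)\le C\varepsilon r\quad(\varepsilon>0,\ r\ge1),\qquad\qquad\theta(r,t)\to0\quad(t\to\infty,\ \varepsilon\to0,\ r\text{ fixed}). \tag{13}$$

By Eqs. (2) and (5), $\rho\theta(r,t)\le P(A_t\ne\emptyset)$, where $A_0$ is one site at distance $r$. Enlarge $A_0$ to all sites at or below its level, and remove the trap. The resulting process is the mirror image of the free interface.

At its successive flat integer times, its top is at distance $r+S_j$ from the trap, where $S_j$ is a random walk. The steps have mean $\varepsilon E\tau$, uniformly exponential tails, and variance at least $\kappa$. If $r+S_j\le0$, the enlarged set lies inside the trap, so $A$ is already empty.

Thus $\rho\theta(r,t)$ is at most $P(S_i>-r\text{ for all }i\le j)$ plus the probability that the $j$th flat time exceeds $t$. Let $t\to\infty$ and $\varepsilon\to0$, and then $j\to\infty$. The invariance principle gives the second statement in (13).

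For the first, let $Q=\sup_{i\ge0}(-S_i)$, which has finite mean when $\varepsilon>0$. Then $\rho\theta(r)\le P(Q\le r)$. Splitting the walk at step $j$ gives

$$Q\ge Q'-S_j+(S_j-Q')^+,$$

where $Q'$ is a copy of $Q$ that is independent of $S_j$. Taking expectations,

$$C\varepsilon j\ge E(S_j-Q')^+\ge P(Q\le r)\,(ES_j^+-r).$$

The second and fourth moments give $ES_j^+\ge\kappa\sqrt j$. Choosing $j=\lceil(2r/\kappa)^2\rceil$ completes the proof of (13).

### B. The shield as a reflected walk

Let $B_n$ be the trapped process, started from $H_1$ or in the steady state. Let $B'_{n+1}$ be the free evolution of $B_n$ over $[n,n+1]$, with the same arrows. Then $B_{n+1}\subset B'_{n+1}$. The two are equal unless the free evolution enters the trap during that interval. We call this event a *contact*.

Put $d_n=\ell(B_n)+un>0$ and $\Phi_n=\varphi(B_n)+un$. Then

$$\Phi_{n+1}-\Phi_n=\mu_{n+1}-\varepsilon+p_{n+1}, \tag{14}$$

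where

$$\mu_{n+1}=\varphi(B'_{n+1})-\varphi(B_n)+v,\qquad p_{n+1}=\varphi(B_{n+1})-\varphi(B'_{n+1}).$$

By Eq. (9), $\mu_{n+1}$ is a martingale difference with conditional variance $\Gamma(B_n)$. By Eq. (10), the *push* $p_{n+1}$ is nonnegative. It vanishes without a contact.

Let $U_n$ be $1+W_n$ plus the Poisson counts of fact (i), for both evolutions, during $[n,n+1]$. It has a uniform exponential tail. The quantities $|\mu_{n+1}|$, $p_{n+1}$, $|\Phi_n-d_n|$ and the widths of $B_{n+1}$ and $B'_{n+1}$ are at most $CU_n$. At a contact, so is $|\Phi_{n+1}|$. Fact (i) and the Cauchy–Schwarz inequality give, for each fixed $q\ge0$,

$$E[U_n^q;\text{contact}\mid B_n]\le C_q(1+W_n)^qe^{-\kappa d_n}. \tag{15}$$

Finally, Eq. (11) can be written as

$$\Gamma(B_n)-2D=[\chi(B_n)-\chi(B_{n+1})]+\nu_{n+1}+[\chi(B_{n+1})-\chi(B'_{n+1})]. \tag{16}$$

Here $\nu_{n+1}=\chi(B'_{n+1})-E[\chi(B'_{n+1})\mid B_n]$ is a martingale difference with bounded second moment. The last bracket is at most $CU_n^3$ in absolute value, and vanishes without a contact.

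### C. The profile

We prove Theorem 3(a) along an arbitrary sequence with $\varepsilon\to0$ and $t\to\infty$. We may take $t=n$ to be an integer, because a fraction of a time unit moves the edges by an amount of bounded mean.

Put $Z_n=\sum_{i=1}^n(\mu_i-\varepsilon)$ and $\bar U_i=U_{i-1}+U_i$, with $U_{-1}=0$. Pushes are nonnegative and $d_i>0$, so $\Phi_n\ge Z_n-Z_i-C\bar U_i$ for every $i\le n$. If $i$ is the time of the last positive push, or $0$ if there is none, then $\Phi_n=\Phi_i+Z_n-Z_i$ and $|\Phi_i|\le C\bar U_i$. Hence

$$\max_{i\le n}(Z_n-Z_i-C\bar U_i)\le\Phi_n\le\max_{i\le n}(Z_n-Z_i+C\bar U_i). \tag{17}$$

*Only the recent past matters.* Fix a large $K$. Let $m=\min(n,\lceil K/\varepsilon^2\rceil)$ if $\varepsilon>0$, and $m=n$ otherwise. Then $m\to\infty$.

If $m<n$, group the indices $i<n-m$ into blocks $2^qm<n-i\le2^{q+1}m$. A term of block $q$ on the right of Eq. (17) can be positive only if $\mu_{i+1}+\dots+\mu_n$ or $C\bar U_i$ exceeds $\varepsilon2^qm/2$. By Doob's inequality, the first happens somewhere in the block with probability at most $C2^{-q}/K$. The second has probability at most $C2^qm\,e^{-\kappa\varepsilon2^qm}$, whose sum over $q$ tends to zero. So, with probability at least $1-C/K-o(1)$,

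$$\Phi_n=\max_{n-m\le i\le n}(Z_n-Z_i)+O(\log m). \tag{18}$$

*The noise is that of the free front.* For an integer $L$, Eq. (15) bounds the probability of a contact at step $i$ by

$$Ce^{-\kappa L}+P(d_i\le L)\le Ce^{-\kappa L}+|G|L\,\theta(L,i).$$

By (13), this probability tends to zero as $i\to\infty$ and $\varepsilon\to0$.

Now sum Eq. (16) over any $m'\le m$ consecutive steps. In mean absolute value, the first bracket contributes $O(1)$, the martingale $O(\sqrt m)$, and the last bracket $o(m)$. The conditional variances of the $\mu_i$ therefore add up to $2Dm'+o(m)$ in probability. Their exponential tails give the Lindeberg condition.

These are the two hypotheses of the martingale invariance principle [17]. It shows that the partial sums of the $\mu_i$ over the window $[n-m,n]$, divided by $\sqrt{2Dm}$, converge to Brownian motion on $[0,1]$.

*Conclusion.* The functional $f\mapsto\max_{s\le1}[f(s)-bs]$ is $1$-Lipschitz for every $b$. In our case $b=\varepsilon\sqrt{m/2D}\le C\sqrt K$. By differentiating Eq. (12), its value on Brownian motion has a density of at most $1+2b^+$. Equation (18) therefore gives

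$$\sup_r|P(\Phi_n\le r)-\Psi(r,m)|\le C/K+o(1).$$

The same Doob estimate, applied to Brownian motion, gives $|\Psi(r,m)-\Psi(r,n)|\le C/K$.

Sites at distance less than $d_n$ are outside $B_n$, and those at distance at least $d_n+W_n$ are inside. By thinning, $X_n$ lies between $d_n$ and $d_n+W_n$ plus a geometric variable. All these positions differ from $\Phi_n$ by amounts of bounded mean, which are negligible on the scale $\sqrt m$. Letting $K\to\infty$ proves the two limits in (a).

The steady state is the limit of an early start at fixed parameters. For each member of the sequence we may choose the start as early as we like, so the steady-state claim follows too.

### D. The width and the current

Consider the steady state with small $\varepsilon>0$. We first show that, for $L\ge1$ and $w\ge0$,

$$P(d_n\le L,\ W_n\ge w)\le C\varepsilon L^2e^{-\kappa w}. \tag{19}$$

Let $n-j$ be the last flat integer time up to $n$. It exists by Theorem 2. The event that $B_{n-j}$ is flat with $d_{n-j}\in(i-1,i]$ has probability at most $\theta(i)\le C\varepsilon i$. Given this event:

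- there is no further flat integer time up to $n$ with probability at most $Ce^{-\kappa j}$, by Eq. (7);
- $W_n\ge w$ with probability at most $Ce^{-\kappa w}$, by Eq. (6);
- $d_n\le L$ with probability at most $Ce^{-(i-L-Cj)^+}$, by fact (i).

The probability of all three is at most the geometric mean of these bounds. Summing over $i\ge1$ and $j\ge0$ gives Eq. (19). Together with Eq. (15), it yields

$$E[U_n^q;\text{contact}]\le C_q\,\varepsilon. \tag{20}$$

Moreover, the part of this expectation that comes from $\{d_n>L\}\cup\{W_n>L\}$ is at most $C_q\varepsilon e^{-\kappa L}$.

Let $\langle\cdot\rangle$ denote an expectation averaged over a long range of $n$, along a subsequence on which the averages converge. At fixed parameters $E\Phi_n^2$ is bounded in $n$, by Theorem 1(a), so telescoping terms drop out. Equations (14), (16) and (20) give

$$\langle p\rangle=\varepsilon,\qquad\langle\Gamma\rangle=2D+O(\varepsilon). \tag{21}$$

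Next, square the identity $\Phi_{n+1}-p_{n+1}=\Phi_n-\varepsilon+\mu_{n+1}$ and average. By Eqs. (20) and (21),

$$2\varepsilon\langle\Phi\rangle=\langle\Gamma\rangle+\varepsilon^2+\langle p_{n+1}(2\Phi_{n+1}-p_{n+1})\rangle=2D+O(\varepsilon).$$

So $\langle\Phi\rangle=D/\varepsilon+O(1)$.

At any time, count the sites that lie outside both the trap and $B$, and divide by $|G|$. The result lies between $d-1$ and $d+W$. Its mean is $\sum_{i\ge0}[1-\theta(r_0+i)]$ for some $r_0\in(0,1]$, which is within $1$ of $\xi$. Thus $E\Phi_n$ and $EX_t$ both equal $\xi+O(1)$ at all times. This proves (b).

The upper bound on $c_s$ in (c) is (13). It also gives $J\le C\varepsilon$, since only sites within distance $R$ feed the trap.

For the lower bounds, fix an integer $L$ so large that $\{d_n>L\}\cup\{W_n>L\}$ contributes at most $\varepsilon/2$ to $Ep_{n+1}$. Then Eqs. (15) and (21) give

$$\varepsilon/2\le CL\,\sup_nP(d_n\le L)\le CL^2\theta(L).$$

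A line at distance at least $1/2$ reaches distance $L$ with probability bounded below. Hence $\theta(r)\ge\kappa\varepsilon$ for all $r\ge1/2$. The first level outside the trap has a step into it, and is at distance at least $1/2$ for at least half of the time. So $J\ge\kappa\varepsilon$. ∎

## VII. Reaction-diffusion equation

The mean-field description of the problem is

$$\partial_tc=D'\partial_x^2c-u\,\partial_xc+k_1c-k_2c^2,\qquad c(0,t)=0 .$$

Up to normalization, this equation also governs the survival probability of branching Brownian motion near a moving wall [8]. Its critical drift is $2\sqrt{D'k_1}$. Derrida and Simon [9] analyzed its critical region by matched asymptotics. The table compares their findings with Theorem 3. In each column, $\varepsilon$ is measured from that model's own critical drift.

| Quantity | Reaction-diffusion equation [9] | Every channel |
|---|---|---|
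| Width of the depletion zone | $\propto\varepsilon^{-1/2}$ | $D/\varepsilon+O(1)$ |
| Density next to the trap | $\exp(-\mathrm{const}\cdot\varepsilon^{-1/2})$ | of order $\varepsilon$ |
| Time to build the steady profile | $\propto\varepsilon^{-3/2}$ | $\propto\varepsilon^{-2}$ |
| Growth of the zone at $\varepsilon=0$ | $\propto t^{1/3}$ | $\propto t^{1/2}$ |

The last two entries for channels come from Eq. (12). It depends only on $\varepsilon r/D$ and $\varepsilon^2t/D$ when $\varepsilon>0$, and reduces to $\operatorname{erf}(r/\sqrt{4Dt})$ at $\varepsilon=0$. For $\varepsilon<0$ and $\varepsilon^2t\gg D$, it describes a front that recedes at speed $|\varepsilon|$ with Gaussian spread $\sqrt{2Dt}$.

The rate coefficients can be tuned to give the right critical drift, but no choice of them gives the right exponents. This remains true in the $N$-lane model for every finite $N$, however rarely an encounter leads to a reaction.

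## VIII. Discussion

The transition found in [1] does not depend on solvability. In every dimension it is continuous and occurs where the drift equals the front speed. In every channel the critical profile is that of Eq. (1), with the speed and diffusion constant of the front in place of the microscopic $v_0$ and $D_0$. The first particle is replaced by a shield of bounded thickness, and the motion of this shield determines the transient profile on both sides of the transition.

Several questions remain. Outside the nearest-neighbor chain we have no closed form for $v$ or $D$. Our constants depend on the cross-section, so the crossover to mean-field behavior as $N\to\infty$ is not described. We have assumed that the birth and hopping kernels are proportional, as detailed balance requires for symmetric hopping. Finally, for an infinite cross-section we have located the transition but have not found its exponents. There the shield is an extended surface, and we do not expect Theorem 3 to hold.
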